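\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\defterm}[1]{\textbf{#1}}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Liouville's Theorem for Conformal $\phi$-Curves\\
and Critical Points of Weakly-Conformal Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

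\begin{abstract}
We consider two rigidity questions for conformal maps from dimension $k\geq3$
to dimension $n$.
First, we determine all dimensions in which Liouville's theorem holds for every
constant calibration on $\R^n$: it holds exactly when $n<2k$ and
$(k,n)\ne(4,7)$. In these dimensions every locally conformally flat calibrated
submanifold is affine.

Second, we answer the question of whether a nonconstant smooth weakly-conformal
map can have a critical point. The answer depends on the codimension. For
$n\leq2k-3$ it cannot, whatever the metrics on the domain and target. For
$n\geq2k-1$ it can, even for Euclidean metrics, and the map can be constant on
an open set. The case $n=2k-2$ is left open. In large codimension, every closed
subset of every Riemannian manifold is a critical set.
\end{abstract}
\tableofcontents

\section{Introduction}
Let $(L^k,g)$ and $(M^n,h)$ be smooth Riemannian manifolds with $3\leq k\leq n$.
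A $C^1$ map $u:L\to M$ is \emph{weakly-conformal} if $u^*h=\lambda^2g$ for a
function $\lambda\geq0$, its \emph{dilation}. Its \emph{critical set} is
$Z_u:=\{\lambda=0\}$. If $L$ is oriented, $\phi$ is a calibration of degree $k$
on $M$, and also $u^*\phi=\lambda^k\operatorname{vol}_g$, then $u$ is a
\emph{conformal $\phi$-curve}, or Smith map \cite{CKM,IP}.

In equal dimensions these maps are rigid. Nonconstant conformal maps between
Euclidean domains are M\"obius transformations, by Liouville's theorem. For
general metrics, a nonconstant smooth weakly-conformal map with connected domain
has no critical points \cite[Theorem~11.4.6]{BW}.
In positive codimension, Iliashenko \cite{Branch} studied what conformal flatness
implies for an area-minimizing image, and how a weakly-conformal map can
degenerate. We show that the two equidimensional theorems, the first for
calibrated maps, remain true until $n$ is close to $2k$, and then fail.

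\subsection{Liouville's theorem in calibrated geometry}
Ikonen--Pankka \cite{IP} posed the \emph{Liouville problem}: for which constant
calibrations $\phi$ on $\R^n$ is every nonconstant conformal $\phi$-curve on a
domain of $\R^k$ a M\"obius map? They proved this for $n\leq k+2$ and for generic
$\phi$, settled the case $n\leq6$, and gave special Lagrangian counterexamples
for $n=2k$. Ikonen \cite[Theorem~1.4]{Ikonen} gave a coassociative
counterexample $\R^4\to\R^7$, which parametrizes the cone over Ejiri's sphere
\cite{Ejiri}. Our first result shows that these examples account for all the
dimensions in which the theorem fails.

\begin{mainthm}[The dimensions of Liouville's theorem]\label{thm:A}
For $3\leq k\leq n$, the following statements are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $n\leq2k-1$ and $(k,n)\ne(4,7)$.
\item For every constant calibration $\phi$ of degree $k$ on $\R^n$, every
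connected smooth $\phi$-calibrated submanifold with locally conformally flat
induced metric lies in an affine $k$-plane.
\item For every such $\phi$, every nonconstant conformal $\phi$-curve on a
connected open subset of $\R^k$ is a M\"obius transformation of
$\R^k\cup\{\infty\}$ followed by an affine isometric embedding $\R^k\to\R^n$.
\end{enumerate}
\end{mainthm}

In these dimensions, Euclidean conformal $\phi$-curves are therefore constant or
immersions. Also, a calibrated current with conformally flat regular part is
locally a sum of planes (Corollary~\ref{cor:currents}). For such currents this
replaces the branch obstruction of \cite[Theorem~A]{Branch} by a classification.

The proof begins with the flat bilinear forms of Cartan \cite{Cartan} and Moore
\cite{MooreCF,MoorePC}. Their diagonalization theorems treat forms
$V\times V\to W$ with $\dim W\leq\dim V$, whereas we need $\dim W=\dim V+1$.
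We show that the relevant forms are restrictions of the product of a commutative
algebra to a hyperplane. The calibration then leaves a single possible nonzero
second fundamental form, up to scale. The Codazzi and Ricci equations exclude it
when $k\geq5$.

\subsection{Critical points in positive codimension}
Iliashenko proved that a smooth weakly-conformal map is Taylor-flat at each
critical point, and excluded critical points of nonconstant maps under a
curvature bound on $u^*h$ \cite[Theorems~B and~C]{Branch}. He asked whether they
can occur without this bound \cite[\S8, Question~5]{Branch}. For conformal
$\phi$-curves and weakly-conformal $k$-harmonic maps, the critical set has since
been shown to be discrete, and empty if the map is smooth
\cite{Ikonen,Discrete}. The general question is recorded as open in
\cite{Discrete}. The next two theorems answer it for every $n\ne2k-2$.

\begin{mainthm}[No critical points in low codimension]\label{thm:B}
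Let $3\leq k\leq n\leq2k-3$ and let $L$ be connected. Let
$u:(L^k,g)\to(M^n,h)$ be a nonconstant $C^1$ weakly-conformal map which is $C^2$
on $L\setminus Z_u$.
\begin{enumerate}[label=(\roman*)]
\item The critical set $Z_u$ is empty.
\item If $L$ is the open unit ball of $\R^k$ and $M=\R^n$, then
$r\mapsto r^2\min_{|x|=r}\lambda(x)$ is nondecreasing. In particular,
$\inf_L\lambda>0$.
\end{enumerate}
For every $n\geq2k-2$ there is a conformal immersion of the unit ball into
$\R^n$ with $\inf\lambda=0$.
\end{mainthm}

Part (i) assumes no equation other than weak conformality, no curvature bound,
and no conformal flatness. Its proof combines Otsuki's lemma \cite{Otsuki} with
a maximum principle, in the tradition of Chern--Kuiper \cite{CK}. The new point
is to apply the lemma along the level sets of the dilation.

\begin{mainthm}[Critical points in high codimension]\label{thm:C}
Let $k\geq3$.
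\begin{enumerate}[label=(\roman*)]
\item There is a smooth weakly-conformal map
$u:\R\times(-1,1)^{k-1}\to\R^{2k-1}$, for the Euclidean metrics, which is an
immersion on $\{x_1<0\}$ and vanishes on $\{x_1\geq0\}$.
\item The map $u:\R^k\to\C^k$ given by $u(0):=0$ and
\[
 u_j(x):=\exp\Bigl(-\sqrt{3/k}\;|x|^{-1/2}+i\,x_j|x|^{-3/2}\Bigr)
 \qquad(1\leq j\leq k)
\]
is smooth and weakly-conformal, and $Z_u=\{0\}$.
\item There is $n=n(k)$ such that every closed subset of every Riemannian
manifold $(L^k,g)$ is the critical set of a smooth weakly-conformal map
$L\to\R^n$.
\end{enumerate}
\end{mainthm}

Part (i) wraps the domain around circles of increasing frequency, an idea going
back to Blanu\v{s}a \cite{Blanusa}. His changes of frequency use spare target
dimensions. We have none, and instead change the frequencies across slightly
tilted hyperplanes.

\subsection{Organization}
Section~\ref{sec:prelim} fixes conventions. Section~\ref{sec:algebra} contains
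the algebra needed for Theorem~\ref{thm:A}, which is proved in
Section~\ref{sec:liouville}. Sections~\ref{sec:none} and~\ref{sec:examples}
prove Theorems~\ref{thm:B} and~\ref{thm:C}, and do not use the two preceding
sections. Section~\ref{sec:questions} lists what remains open.

\section{Preliminaries}\label{sec:prelim}
\subsection{Curvature conventions}
Manifolds have no boundary and metrics are smooth. The \defterm{sectional
curvature} of the plane spanned by orthonormal $X,Y$ is $K=\Rm(X,Y,Y,X)$. The
\defterm{Kulkarni--Nomizu product} is
$(a\owedge b)_{ijkl}:=a_{il}b_{jk}+a_{jk}b_{il}-a_{ik}b_{jl}-a_{jl}b_{ik}$.
For an immersion $u$ with induced metric $\gamma:=u^*h$ and second fundamental
form $\II$, the \defterm{Gauss equation} is
\begin{equation}\label{eq:gauss}
 (\Rm_\gamma)_{ijkl}=(u^*\Rm_h)_{ijkl}
 +\langle\II_{il},\II_{jk}\rangle-\langle\II_{ik},\II_{jl}\rangle.
\end{equation}
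If $\gamma=e^{2f}g$, then, with derivatives and norms taken for $g$,
\begin{equation}\label{eq:conformal}
 e^{-2f}\Rm_\gamma=\Rm_g-g\owedge
 \bigl(\nabla^2f-df\otimes df+\tfrac12|df|^2g\bigr).
\end{equation}
A locally conformally flat metric $g$ satisfies $\Rm_g=g\owedge S$, where $S$ is
the \defterm{Schouten tensor}, and $\nabla S$ is totally symmetric. See
\cite[\S1.J and Chapter~16]{Besse}.

\begin{lemma}\label{lem:C2}
If $k\geq3$ and $u$ is a $C^2$ conformal immersion, then $f:=\log\lambda$ is
$C^2$, and \eqref{eq:gauss} and \eqref{eq:conformal} hold pointwise.
\end{lemma}
\begin{proof}
Both $\gamma$ and $f$ are $C^1$. Approximating $u$ locally in $C^2$, and
separately $f$ in $C^1$, by smooth maps shows that the two identities hold as
distributions. Hence $g\owedge\nabla^2f$ is continuous. The map
$b\mapsto g\owedge b$ is injective for $k\geq3$, so $\nabla^2f$ is continuous.
\end{proof}

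\subsection{Calibrations}
A \defterm{constant calibration} is a form $\phi\in\Lambda^k(\R^n)^*$ which is
at most $1$ on orthonormal $k$-tuples. An oriented submanifold $\Sigma$ is
\defterm{$\phi$-calibrated} if equality holds on its oriented orthonormal
frames. It is then minimal \cite{HL}. At a point of $\Sigma$, with tangent space
$T$ and normal space $N$, we identify $T^*$ with $T$ and write
\[
 A_X:=\II(X,\cdot)\in T\otimes N\qquad(X\in T).
\]
Apart from minimality, we use only the following consequence of the first cousin
principle of Harvey--Lawson.

\begin{lemma}\label{lem:cousin}
There is a symmetric bilinear form $H$ on $T\otimes N$ such that
$H(A_X,\cdot)=0$ for all $X\in T$, and
\begin{equation}\label{eq:H}
 H(v\otimes\xi,w\otimes\eta)+H(v\otimes\eta,w\otimes\xi)
 =2\langle v,w\rangle\langle\xi,\eta\rangle.
\end{equation}
\end{lemma}
\begin{proof}
Take a local oriented orthonormal frame $e_1,\ldots,e_k$. For $i\ne j$, let
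$\Phi(e_i\otimes\xi,e_j\otimes\eta)$ be the value of $\phi$ on this frame with
$e_i$ replaced by $\xi$ and $e_j$ by $\eta$. Let it be zero for $i=j$. This
defines a symmetric form $\Phi$ which changes sign when $\xi$ and $\eta$ are
exchanged. Thus $H:=\langle\cdot,\cdot\rangle-\Phi$ satisfies \eqref{eq:H}.

Each tangent plane maximizes $\phi$, so $\phi$ vanishes on $k-1$ tangent vectors
and one normal vector. For a normal field $\xi$ placed in the $i$th slot,
differentiate $\phi(e_1,\ldots,\xi,\ldots,e_k)=0$ along $X$. The terms which
survive give
\[
 -\langle\II(X,e_i),\xi\rangle
 +\sum_j\Phi\bigl(e_i\otimes\xi,e_j\otimes\II(X,e_j)\bigr)=0,
\]
which says that $H(A_X,e_i\otimes\xi)=0$.
\end{proof}

By \eqref{eq:H} and symmetry,
\begin{equation}\label{eq:H2}
 H(v\otimes\xi,w\otimes\eta)=\langle v,w\rangle\langle\xi,\eta\rangle
 \qquad\text{whenever }v=w\text{ or }\xi=\eta.
\end{equation}
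In particular, \emph{no $A_X$ has rank one}.

\section{Flat bilinear forms with one extra dimension}\label{sec:algebra}
In this section, $V$ is a real vector space of dimension $d\geq4$ with a
Euclidean inner product $g=\langle\cdot,\cdot\rangle$. The space $W$ has
dimension $d+1$ and carries a nondegenerate symmetric form $(\cdot|\cdot)$ with
at most one negative direction. Thus a totally null subspace of $W$ has dimension
at most one. A symmetric bilinear map $\alpha:V\times V\to W$ is \defterm{flat}
if
\[
 Q(X,Y,Z,U):=\bigl(\alpha(X,Y)\,|\,\alpha(Z,U)\bigr)
\]
is totally symmetric. Write $\alpha_X:=\alpha(X,\cdot)$. We assume throughout
that $\alpha$ is flat and that $g$ is the composition of $\alpha$ with a linear
functional on $W$. All multilinear objects are extended complex-linearly.

\subsection{The associated algebra}
The use of commuting multiplication operators below is borrowed from the theory
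of truncated moment problems; compare \cite{CF}.

\begin{theorem}[Algebra structure]\label{thm:algebra}
Suppose that $\rank\alpha_X\geq2$ for all nonzero $X\in V$. Then the same holds
for all nonzero $X\in V\otimes\C$. Moreover, there are a commutative associative
unital product on $W$ and an injective linear map $\iota:V\to W$ such that
\[
 (ab\,|\,c)=(a\,|\,bc)\quad(a,b,c\in W),\qquad\alpha(X,Y)=\iota(X)\iota(Y).
\]
\end{theorem}
\begin{proof}
\emph{Step 1: complex vectors.}
Suppose $X\ne0$ is complex and $\rank\alpha_X\leq1$. Since $g$ is a component of
$\alpha$, we have $\alpha(X,\cdot)=g(X,\cdot)\,w$ for some $w\in W\otimes\C$.
Evaluating at $\overline X$ shows that $w$ is real. Then
$\alpha_{\operatorname{Re}X}$ and $\alpha_{\operatorname{Im}X}$ have rank at
most one, a contradiction.

\emph{Step 2: some $\alpha_e$ is injective with nondegenerate image.}
We start with Moore's argument \cite{MoorePC}. Let $\alpha_X$ have maximal rank,
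which holds for a dense set of $X$, and let $Y\in\ker\alpha_X$. For every $Z$ we
have $\alpha(Z,Y)\in\im\alpha_X$, since otherwise $\alpha_{X+tZ}$ would have
larger rank for small $t\ne0$. By flatness, $\alpha(Z,Y)$ is also orthogonal to
$\im\alpha_X$. Thus $\im\alpha_Y$ is totally null, and $Y=0$. So $\alpha_X$ is
injective.

Suppose the hyperplane $\im\alpha_X$ is degenerate for all such $X$. A degenerate
hyperplane in $W$ is positive semidefinite, so by density
\[
 Q(X,X,Y,Y)=\bigl(\alpha(X,Y)\,|\,\alpha(X,Y)\bigr)\geq0
 \qquad\text{for all }X,Y\in V.
\]
Fix $X$ of maximal rank and $Z\ne0$ with $\alpha(X,Z)$ null. The semidefinite
form $Q(Z,Z,\cdot,\cdot)$ vanishes at $X$, so $Q(Z,Z,X,\cdot)=0$. Hence
$\alpha(Z,Z)$ lies in the null line $(\im\alpha_X)^\perp$. Since
$\alpha(Z+tY,Z-tY)=\alpha(Z,Z)-t^2\alpha(Y,Y)$, we get
\[
 0\leq-2t^2Q(Z,Z,Y,Y)+t^4Q(Y,Y,Y,Y)\qquad(t\in\R).
\]
Thus $Q(Z,Z,Y,Y)=0$ for all $Y$. So $\im\alpha_Z$ is totally null, a
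contradiction.

\emph{Step 3: multiplication operators.}
Identify $V$ with $\im\alpha_e$ by means of $\alpha_e$, and write
$W=V\oplus\R\nu$ orthogonally, with $(\nu|\nu)=\varepsilon=\pm1$. Adjoints in the
rest of this proof refer to $(\cdot|\cdot)$. Define operators $P_X$ and $B$ on
$V$ by
\[
 \alpha(X,Y)=P_XY+(BX|Y)\,\nu.
\]
They are self-adjoint, since $(P_XY|U)=Q(X,Y,e,U)$. Also $P_XY=P_YX$, $P_e=I$,
and $Be=0$. Put $(v\wedge w)U:=(v|U)w-(w|U)v$. Flatness gives
\begin{equation}\label{eq:comm}
 [P_X,P_Y]=\varepsilon\,BX\wedge BY.
\end{equation}
For any self-adjoint $P$ we have
\begin{equation}\label{eq:bracket}
 \tfrac12\bigl([P,v\wedge w]U\,|\,U\bigr)=(v|U)(Pw|U)-(w|U)(Pv|U).
\end{equation}

If $\rank B\leq1$, the $P_X$ commute, so $P_XY$ is a commutative associative
product on $V$ with unit $e$. After changing the sign of $\nu$ if necessary,
$(BX|Y)=\theta(X)\theta(Y)$ for a linear form $\theta$. Give $W$ the structure of
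the product algebra $V\times\R$, and set $\iota(X):=X+\theta(X)\nu$. This proves
the theorem in this case. Assume from now on that $\rank B\geq2$.

\emph{Step 4: $\rank B=d-1$.}
Let $X\in\ker B$. By \eqref{eq:comm}, $P_X$ commutes with every $P_Y$, and hence
with $v\wedge w$ for all $v,w\in\im B$. For independent $v,w$,
\eqref{eq:bracket} and unique factorization of polynomials in $U$ show that
$v,w$ are eigenvectors of $P_X$ with a common eigenvalue. So $P_X$ is scalar on
$\im B$. If $\dim\ker B\geq2$, it follows that
\[
 J:=\{X\in\ker B:P_XB=0\}\ne0.
\]
Let $X\in J$ and $Y\in V$, and put $X':=P_YX=P_XY$. Taking adjoints gives
$BP_X=0$, so $BX'=0$. Also $P_{X'}U=P_UP_XY=P_XP_YU$, so $P_{X'}=P_YP_X$ and
$P_{X'}B=0$. Thus the $P_Y$ preserve $J$, and they commute there by
\eqref{eq:comm}. A common eigenvector $X\in J\otimes\C$ satisfies
$\im\alpha_X\subset\C X$, contrary to Step~1. Hence $\ker B=\R e$.

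\emph{Step 5: a commuting extension.}
Put $\Theta(X,Y):=P_XBY-P_YBX$. The Jacobi identity for $P_X,P_Y,P_Z$, with
\eqref{eq:comm} and \eqref{eq:bracket}, gives
\[
 \sum_{\text{cyclic in }X,Y,Z}(\Theta(X,Y)|U)\,(BZ|U)=0.
\]
Regard $(B\,\cdot\,|U)$ and $(\Theta(\cdot,\cdot)|U)$ as a one-form and a
two-form on $V$ with coefficients in the ring of polynomials in $U$. Their wedge
product is zero. The coefficients of the one-form generate an ideal of depth
$\rank B=d-1\geq3$, so its Koszul complex is exact in degree two
\cite[Theorem~17.4]{Eisenbud}. The two-form is therefore divisible by the
one-form. Comparing degrees in $U$, we find $t\in V^*$ with
\[
 \Theta(X,Y)=t(X)BY-t(Y)BX.
\]
Define self-adjoint operators on $W$ by
\[
 \widehat P_XY:=\alpha(X,Y)\quad(Y\in V),\qquad
 \widehat P_X\nu:=\varepsilon BX+t(X)\nu.
\]
The commutator $C:=[\widehat P_X,\widehat P_Y]$ is skew-adjoint. Flatness gives
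$(CU|U')=0$ for $U,U'\in V$, and the $V$-component of $C\nu$ is
$\varepsilon(\Theta(X,Y)+t(Y)BX-t(X)BY)=0$. So $C=0$.

Let $\mathcal A$ be the commutative algebra generated by $I$ and the
$\widehat P_X$. The map $\mathcal A\to W$, $a\mapsto ae$, is onto, because
$\widehat P_Xe=X$ and $B\ne0$. It is then injective by commutativity. Transport
the product of $\mathcal A$ to $W$, and let $\iota$ be the inclusion.
\end{proof}

\subsection{The effect of the calibration}
\begin{proposition}\label{prop:cal}
Let $N$ be a Euclidean space and $\pi:W\to N$ a linear map. Put
$A_X:=\pi\circ\alpha_X\in V\otimes N$. Suppose that $A_X\ne0$ for all nonzero
$X\in V$, and that $H(A_X,\cdot)=0$ for all $X\in V$, where $H$ is a symmetric
form on $V\otimes N$ satisfying \eqref{eq:H}. Then $\dim N\geq d$.

If $W$ is positive definite, then $\alpha=\sum_{a=0}^d\theta_a^2f_a$ for an
orthonormal basis $(f_a)$ of $W$ and nonzero $\theta_a\in V^*\cong V$. Moreover,
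a conformal linear injection $D:V\to N$ maps each $\theta_a$ to a multiple of
$\pi f_a$.
\end{proposition}
\begin{proof}
By \eqref{eq:H2}, $\rank A_X\geq2$ for $X\ne0$, so Theorem~\ref{thm:algebra}
applies. Identify $V$ with the hyperplane $\iota(V)=\ker\ell$, where
$\ell\in W^*$. For $Z\in W$, define $A_Z(Y):=\pi(ZY)$ for $Y\in V$. Linear forms
on $W$ are restricted to $V$ and identified with vectors by $g$ when they appear
in tensors. Since $H$ is symmetric and $H(A_Z,\cdot)=0$ for $Z\in\ker\ell$,
there are $D\in V\otimes N$ and $\kappa\in\R$ such that
\[
 H(A_Z,\cdot)=\ell(Z)\langle D,\cdot\rangle,\qquad
 \langle D,A_Z\rangle=\kappa\,\ell(Z)\qquad(Z\in W).
\]
We view $D$ as a map $V\to N$ and show that $D^T$ is onto.

Suppose $\epsilon\in W\otimes\C$ spans a one-dimensional ideal, so that
$\epsilon Y=\chi(Y)\epsilon$. By the first assertion of
Theorem~\ref{thm:algebra}, $\epsilon\notin V\otimes\C$. We always normalize
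$\ell(\epsilon)=1$. With $\xi:=\pi\epsilon$ we have $A_\epsilon=\chi\otimes\xi$,
and \eqref{eq:H2} gives
\begin{equation}\label{eq:D}
 D\chi=\langle\chi,\chi\rangle\xi,\qquad
 D^T\xi=\langle\xi,\xi\rangle\chi,\qquad
 \kappa=\langle\chi,\chi\rangle\langle\xi,\xi\rangle.
\end{equation}

\emph{Case 1: $W$ has no nonzero nilpotent elements.}
Then $W$ is an orthogonal product of copies of $\R$ and $\C$. Each copy of $\C$
is indefinite, since $(i|i)=-(1|1)$ there, so there is at most one. The algebra
$W\otimes\C$ has a basis $\epsilon_0,\ldots,\epsilon_d$ of elements as above, and
we may take $\epsilon_0,\epsilon_1$ real. As $\epsilon_0-\epsilon_1\in V$, the
tensor $\chi_0\otimes\xi_0-\chi_1\otimes\xi_1$ has rank two. Hence
$\kappa=|\chi_0|^2|\xi_0|^2>0$. The $\chi_a$ span $V^*\otimes\C$, so
\eqref{eq:D} gives $D^TD=\kappa I$.

\emph{Case 2: the nilradical of $W$ is nonzero.}
Its last nonzero power is an ideal with square zero. This ideal is totally null,
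because $(a|b)=(ab|1)$, so it is a line $\R\epsilon_0$. The hyperplane
$\epsilon_0^\perp$ is also an ideal, and $W$ acts on the positive definite space
$\epsilon_0^\perp/\R\epsilon_0$ by commuting self-adjoint operators. Since
$\epsilon_0\notin V$, there is a basis $X_1,\ldots,X_{d-1}$ of
$V\cap\epsilon_0^\perp$ with
\[
 X_iY=\chi_i(Y)X_i+\beta_i(Y)\epsilon_0\quad(Y\in W),\qquad
 A_{X_i}=\chi_i\otimes\pi X_i+\beta_i\otimes\xi_0.
\]
For each $i$ there are two possibilities.

If $\chi_i\ne\chi_0$ on $W$, the action on $\spn(X_i,\epsilon_0)$ is
diagonalizable. Then some $X_i+s\epsilon_0$ spans an ideal with character
$\chi_i$, and $\beta_i=s(\chi_i-\chi_0)$.

If $\chi_i=\chi_0$, put $\eta:=\pi X_i$. By \eqref{eq:H},
$H(A_{X_i},\cdot)=0$, and \eqref{eq:H2},
\begin{equation}\label{eq:D2}
\begin{aligned}
 \langle D^T\eta,v\rangle=H(\chi_0\otimes\xi_0,v\otimes\eta)
 &=2\langle\xi_0,\eta\rangle\langle\chi_0,v\rangle
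   -H(\chi_0\otimes\eta,v\otimes\xi_0)\\
 &=2\langle\xi_0,\eta\rangle\langle\chi_0,v\rangle
   +|\xi_0|^2\langle\beta_i,v\rangle.
\end{aligned}
\end{equation}

Under either possibility, $\rank A_{X_1}=2$ forces $\xi_0\ne0$ and
$\chi_0|_V\ne0$. So $\kappa>0$. By \eqref{eq:D} and \eqref{eq:D2}, the image of
$D^T$ contains $\chi_0$ and all $\chi_i$ and $\beta_i$. If these forms vanish on
$Y\in V$, then $Y\epsilon_0^\perp=0$. Thus $Y$ is orthogonal to
$\epsilon_0^\perp$, and $Y\in V\cap\R\epsilon_0=0$. So $D^T$ is onto.

If $W$ is positive definite, we are in Case~1 with all factors real. Let $1_a$
be their units, which are mutually orthogonal. Then
$\alpha=\sum_a\chi_a^2\,1_a$, and the last assertion follows from \eqref{eq:D}
with $f_a:=1_a/|1_a|$ and $\theta_a:=|1_a|^{1/2}\chi_a$.
\end{proof}

\section{From the algebra to Liouville's theorem}\label{sec:liouville}
In the first two subsections, $k\geq5$, $m:=k-1$, and
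$\Sigma^k\subset\R^{2k-1}$ is a smooth submanifold calibrated by a constant form,
with locally conformally flat induced metric $g$. Its normal spaces have
dimension $m$.

\subsection{The second fundamental form}
\begin{lemma}[Simplex normal form]\label{lem:simplex}
At a point where $\II\ne0$, the space $\Delta:=\{X:A_X=0\}$ is a line. Put
$V:=\Delta^\perp$. For some $\tau>0$, the Schouten tensor has eigenvalue
$\tau^2/2$ on $\Delta$ and $-\tau^2/2$ on $V$. There are covectors
$\theta_0,\ldots,\theta_m$ vanishing on $\Delta$ and normal vectors
$\nu_0,\ldots,\nu_m$ such that, with $s:=\tau\sqrt{m+1}$,
\begin{equation}\label{eq:simplex}
 \II=\sum_{a=0}^m\theta_a^2\,\nu_a,\qquad
 \langle\nu_a,\nu_b\rangle=\frac1s\langle\theta_a,\theta_b\rangle
 =\delta_{ab}-\frac1{m+1}.
\end{equation}
\end{lemma}
\begin{proof}
Give $N\oplus\R^2$ the Lorentzian form
$((\xi,a,b)|(\xi',a',b')):=\langle\xi,\xi'\rangle-ab'-a'b$. By \eqref{eq:gauss}
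and $\Rm=g\owedge S$, the map $(\II,g,S):T\times T\to N\oplus\R^2$ is flat. If
$\Delta=0$, then Lemma~\ref{lem:cousin} and Proposition~\ref{prop:cal}, with
$d=k$, give $\dim N\geq k$, which is false.

Let $X_0\in\Delta$ be a unit vector and put $V:=X_0^\perp$. Then
$\Rm(X_0,\cdot,\cdot,\cdot)=0$. So $X_0$ is an eigenvector of $S$, say with
eigenvalue $\sigma$, and $K(X_0,Y)=0$ gives $S=-\sigma g$ on $V$. All planes in
$V$ have curvature $-2\sigma$. By minimality, the scalar curvature is
$-|\II|^2<0$. Hence $2\sigma=\tau^2$ with $\tau>0$, and $\Delta\cap V=0$.

By \eqref{eq:gauss}, $\alpha:=(\II,\tau g):V\times V\to N\oplus\R$ is flat for
the Euclidean product. Apply Proposition~\ref{prop:cal} with $d=m\geq4$ and the
restriction of $H$. Writing $f_a=(\nu_a,w_a)$, we obtain
\[
 \II=\sum_a\theta_a^2\nu_a,\qquad \tau g|_V=\sum_aw_a\theta_a^2,\qquad
 \langle\nu_a,\nu_b\rangle=\delta_{ab}-w_aw_b.
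\]
The trace of $\alpha$ is $(0,m\tau)$, so $|\theta_a|^2=m\tau w_a$ and $w_a>0$.
By the middle identity, the Gram matrix of the $m+1$ covectors
$(w_a/\tau)^{1/2}\theta_a$ is an orthogonal projection of rank $m$. Write it as
$\delta_{ab}-y_ay_b$, so that $1-y_a^2=mw_a^2$. The conformal map $D$ preserves
angles between lines. Hence
\[
 \frac{y_a^2}{1-y_a^2}\cdot\frac{y_b^2}{1-y_b^2}
 =\frac{w_a^2}{1-w_a^2}\cdot\frac{w_b^2}{1-w_b^2}>0\qquad(a\ne b).
\]
Using three distinct indices gives $y_a^2=w_a^2$, and therefore
$w_a^2=1/(m+1)$. Choose the signs of the $\theta_a$ so that all $y_a$ are
positive. This gives \eqref{eq:simplex}.
\end{proof}

It follows from \eqref{eq:simplex} that $\sum_a\theta_a^2=s\,g|_V$, that
$\sum_a\nu_a=0$, and that the $\nu_a$ span $N$. Up to scale, the only linear
relation among the $\theta_a$ is $\sum_a\theta_a=0$. In particular, any four of
them are independent.

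\subsection{The Codazzi obstruction}
\begin{proposition}\label{prop:geodesic}
The submanifold $\Sigma$ is totally geodesic.
\end{proposition}
\begin{proof}
Suppose not, and work in the open set where $\II\ne0$.

\emph{Step 1: restrict to a leaf.}
The distribution $V$ and the function $\tau$ are smooth. In smooth orthonormal
frames of $V$ and $N$, the tensor $\II/s$ takes values in one orbit of the
compact group $\mathrm O(m)\times\mathrm O(m)$. So $\theta_a$ and $\nu_a$ can
locally be chosen smooth. For sections $X,Y$ of $V$, the identity
$(\nabla_XS)Y=(\nabla_YS)X$ reads
\[
 \tfrac12\bigl(X(\tau^2)Y-Y(\tau^2)X\bigr)+(S+\tfrac12\tau^2)[X,Y]=0.
\]
The first term lies in $V$ and the second in $\Delta$. Thus $V$ is integrable and
$s$ is constant on its leaves.

Fix a leaf, with Levi--Civita connection $\nabla$, and define one-forms on it by
\[
 \psi_{ab}:=\langle\nu_a,\nabla^\perp\nu_b\rangle,\qquad
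 \omega_{ab}:=s^{-1}\langle\theta_a,\nabla\theta_b\rangle.
\]
Both matrices are skew and have zero row sums. Since $\II(\Delta,\cdot)=0$, the
Codazzi equation of $\Sigma$ holds on the leaf with the connection $\nabla$.
Pair it with $\nu_a$ and use that $\sum_b\theta_b^2$ is parallel. We find that
\begin{equation}\label{eq:codazzi}
 (\nabla_X\theta_a)(Y)\theta_a(Z)+\theta_a(Y)(\nabla_X\theta_a)(Z)
 +\sum_b\psi_{ab}(X)\theta_b(Y)\theta_b(Z)
\end{equation}
is symmetric in $X$ and $Y$. Let $Z_{bc}$ be the vector dual to
$(\theta_b-\theta_c)/s$, so that $\theta_a(Z_{bc})=\delta_{ab}-\delta_{ac}$.

\emph{Step 2: the normal connection.}
Take $X,Y\in\ker\theta_a$ and $Z=Z_{bc}$ with $a,b,c$ distinct. This shows that
the restriction of $\psi_{ab}\wedge\theta_b$ to $\ker\theta_a$ is independent of
$b\ne a$. Its wedge product with every $\theta_b$ therefore vanishes. As
$\dim\ker\theta_a=m-1\geq3$, this two-form is zero. By skew-symmetry,
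$\psi_{ab}=p_{ab}\theta_b-p_{ba}\theta_a$ for functions $p_{ab}$. The relation
$\sum_b\psi_{ab}=0$ shows that $p_{ab}=:p_a$ is independent of $b\ne a$. Thus
\[
 \psi_{ab}=p_a\theta_b-p_b\theta_a.
\]

\emph{Step 3: the tangent connection.}
Now take $X,Z\in\ker\theta_a$ and $\theta_a(Y)=1$ in \eqref{eq:codazzi}. This
gives
\[
 (\nabla_X\theta_a)(Z)=-\sum_bp_b\theta_b(X)\theta_b(Z).
\]
With $Z=Z_{bc}$, we find one-forms $\sigma_a$ such that
\[
 \omega_{ba}+p_b\theta_b\equiv\sigma_a\pmod{\theta_a}\qquad(b\ne a).
\]
Skew-symmetry gives $\sigma_a+\sigma_b\in\spn(\theta_a,\theta_b)$. Hence
$\sigma_a\in\spn(\theta_a,\theta_b,\theta_c)$ for all distinct $a,b,c$. Since any
four of the $\theta_a$ are independent, $\sigma_a$ is a multiple of $\theta_a$.
Using skew-symmetry again,
\[
 \omega_{ba}=p_a\theta_a-p_b\theta_b.
\]
Summing over $b$ shows that $p_a\theta_a$ is independent of $a$. So every $p_a$
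vanishes.

\emph{Step 4: the Ricci equation.}
We now have $\psi=0$, so the normal bundle is flat along the leaf. By the Ricci
equation, the shape operators commute on $V$. The shape operator of $\nu_a$ on
$V$ is $\theta_a\otimes\theta_a-\frac{s}{m+1}I$. These operators do not commute,
because $\theta_0$ and $\theta_1$ are neither parallel nor orthogonal. This is a
contradiction.
\end{proof}

\subsection{Proof of the Liouville theorem}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
We first show that (ii) and (iii) are equivalent. Oriented conformal charts of a
calibrated submanifold are conformal $\phi$-curves, so (iii) implies (ii).
Assume (ii), and let $u:\Omega\to\R^n$ be as in (iii). It is smooth off $Z_u$
\cite[Theorem~1.1]{IP}. By (ii), a component $U$ of $\Omega\setminus Z_u$ is
mapped into an affine $k$-plane, and $u|_U$ is M\"obius by the classical
theorem. Its dilation is bounded below by a positive constant on bounded subsets
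of $U$. Hence $\partial U$ does not meet $Z_u$, and $U=\Omega$.

Both statements pass from $n$ to smaller values of $n$, by pulling back $\phi$
under an orthogonal projection. Assume (i). If $k\geq5$, then (ii) follows from
Proposition~\ref{prop:geodesic}. If $k\in\{3,4\}$, then $n\leq k+2$, and (iii)
for $n=k+2$ is \cite[Theorem~1.4]{IP}.

If (i) fails, then $n\geq2k$ or $(k,n)=(4,7)$. In the first case, (iii) fails for
the conformal parametrization of the special Lagrangian cone over the Clifford
torus \cite[Proposition~1.6]{IP}. In the second, it fails for the coassociative
curve with critical set $\{0\}$ in \cite[Theorem~1.4]{Ikonen}.
\end{proof}

\begin{corollary}[Conformally flat calibrated currents]\label{cor:currents}
Let $3\leq k\leq n\leq2k-1$ with $(k,n)\ne(4,7)$. Let $T$ be an integral
$k$-current without boundary in an open subset of $\R^n$, calibrated by a
constant form. If $\operatorname{reg}T$ is locally conformally flat, then $T$ is
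locally a finite sum of affine planes with integer multiplicities.
\end{corollary}
\begin{proof}
Work in a relatively compact ball $B$. By Theorem~\ref{thm:A}, each component of
$B\cap\operatorname{reg}T$ is open and closed in
$(B\cap P)\setminus\operatorname{sing}T$ for some affine plane $P$. The latter
set is connected, since $\dim_{\mathcal H}\operatorname{sing}T\leq k-2$
\cite{Almgren}. So $T$ is a sum of such discs $B\cap P$ in $B$. Only finitely
many meet a smaller concentric ball, since the mass in $B$ is finite.
\end{proof}

\section{Absence of critical points in low codimension}\label{sec:none}
\subsection{A differential inequality for the dilation}
We recall the proof of the form of Otsuki's lemma \cite{Otsuki} that we need.

\begin{lemma}\label{lem:otsuki}
Let $\beta:E\times E\to N$ be a symmetric bilinear map between Euclidean spaces,
with $\dim E\geq\dim N+2$. There are orthonormal $X,Y\in E$ such that
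$\beta(X,Y)=0$ and $\langle\beta(X,X),\beta(Y,Y)\rangle\geq0$.
\end{lemma}
\begin{proof}
Let $X$ minimize $|\beta(X,X)|$ on the unit sphere. By counting dimensions, there
is a unit vector $Y\perp X$ with $\beta(X,Y)=0$. For $X_t:=X\cos t+Y\sin t$,
\[
 \beta(X_t,X_t)=\beta(X,X)+\sin^2t\,\bigl(\beta(Y,Y)-\beta(X,X)\bigr).
\]
Minimality at $t=0$ gives
$\langle\beta(X,X),\beta(Y,Y)\rangle\geq|\beta(X,X)|^2$.
\end{proof}

\begin{lemma}\label{lem:inequality}
Let $u$ be as in Theorem~\ref{thm:B}, and put $f:=\log\lambda$ on
$L\setminus Z_u$. At each point where $df\ne0$, there are $g$-orthonormal
$X,Y\in\ker df$ such that
\begin{equation}\label{eq:inequality}
 \nabla^2f(X,X)+\nabla^2f(Y,Y)+|df|^2\leq K_g-\lambda^2K_h,
\end{equation}
where the sectional curvatures are those of $\spn(X,Y)$ and of its image.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:C2}, $f$ is $C^2$. The space $E:=\ker df$ has dimension
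$k-1\geq(n-k)+2$. Apply Lemma~\ref{lem:otsuki} to $\II|_{E\times E}$. On the
resulting plane, \eqref{eq:gauss} gives $K_\gamma\geq K_h$, and
\eqref{eq:conformal} gives
\[
 \lambda^2K_\gamma=K_g-\nabla^2f(X,X)-\nabla^2f(Y,Y)-|df|^2.\qedhere
\]
\end{proof}

\subsection{The barrier argument}
Inequality \eqref{eq:inequality} contains no second derivative in the direction
of $\nabla f$. We may therefore use barriers which blow up.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(i) Suppose $Z_u\ne\varnothing$. As $u$ is nonconstant and $L$ is connected,
$Z_u$ has a boundary point. Choose $a\notin Z_u$ so close to it that
$R:=\operatorname{dist}(a,Z_u)$ is less than the injectivity radius at $a$. The
closed ball of radius $R$ about $a$ is compact. Its interior misses $Z_u$, and
its boundary meets $Z_u$.

Put $r:=\operatorname{dist}(a,\cdot)$ and fix $r_0\in(0,R)$. On the compact
annulus $\{r_0\leq r\leq R\}$ there are constants $\Lambda,C\geq0$ with
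$\nabla^2r\leq\Lambda g$ and such that the right side of \eqref{eq:inequality}
is at most $C$. Choose $\mu>2\Lambda$ with $\mu(\mu-2\Lambda)>C$. For
$R'\in(r_0,R)$ and $\varepsilon>0$, set
\[
 \psi(r):=\mu r-\varepsilon\log(R'-r).
\]
The function $f+\psi(r)$ tends to $+\infty$ as $r\uparrow R'$, so it attains its
minimum on $\{r_0\leq r<R'\}$. At a minimum with $r>r_0$ we would have
\[
 df=-\psi'dr\ne0,\qquad
 \nabla^2f(X,X)\geq-\psi'\,\nabla^2r(X,X)\quad(X\in\ker df).
\]
Then \eqref{eq:inequality} gives $\psi'(\psi'-2\Lambda)\leq C$, which is
impossible because $\psi'>\mu$. So the minimum is attained on $\{r=r_0\}$.
Letting $\varepsilon\downarrow0$ and then $R'\uparrow R$, we obtain
\[
 \lambda(x)\geq e^{-\mu(R-r_0)}\min_{r=r_0}\lambda>0\qquad(r_0\leq r(x)<R).
\]
By continuity, $\lambda$ has no zero on $\{r=R\}$, a contradiction.

(ii) Repeat the argument with $r=|x|$, any $0<r_0<R'<1$, and
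$\psi(r):=2\log r-\varepsilon\log(R'-r)$. At an interior minimum,
\eqref{eq:inequality} gives $\psi'(\psi'-2/r)\leq0$, whereas $\psi'>2/r$. Hence
$|x|^2\lambda(x)\geq r_0^2\min_{r=r_0}\lambda$ for $r_0\leq|x|<1$.

For the last statement, define $E:\R\times\R^{k-1}\to\C^{k-1}$ by
\[
 E(t,y):=\frac{e^{-t}}{\sqrt{k-1}}\bigl(e^{i\sqrt{k-1}\,y_j}\bigr)_{j=1}^{k-1}.
\]
This is a conformal immersion with dilation $e^{-t}$. Compose it with a M\"obius
map from the unit ball onto $\{t>0\}$, with pole at a boundary point $p$. On the
radius ending at $p$, the dilation of the composition is at most
$C|x-p|^{-2}e^{-c/|x-p|}$ near $p$, for some $c>0$. This tends to zero.
\end{proof}

\section{Smooth maps with critical points}\label{sec:examples}
\subsection{The light cone and two transitions}
We use the light-cone model of conformal geometry, as in \cite{MooreCF}. Give
$\R\times\C^k$ the form $-dF_0^2+\sum_{j=1}^k|dF_j|^2$, and let
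$\mathcal C:=\{F_0=(\sum_{j\geq1}|F_j|^2)^{1/2}\}$. Where $F_2\ne0$, put
\[
 \rho:=F_0-\operatorname{Re}F_1\geq\frac{|F_2|^2}{2F_0}>0,\qquad
 \Pi(F):=\frac1\rho(\operatorname{Im}F_1,F_2,\ldots,F_k)\in\R^{2k-1}.
\]
On $\mathcal C$ we have $F_0+\operatorname{Re}F_1=\rho|\Pi|^2$, so the form
restricts to
\[
 -d\rho\;d(\rho|\Pi|^2)+|d(\rho\Pi)|^2=\rho^2|d\Pi|^2.
\]
Thus, if $F$ is an isometric map from a Euclidean domain into $\mathcal C$ with
$F_2\ne0$, then $\Pi\circ F$ is a conformal immersion. Let $G$ be the Lorentz
transformation which doubles $F_0-\operatorname{Re}F_1$, halves
$F_0+\operatorname{Re}F_1$, and fixes the other coordinates. Then
$\Pi\circ G=\frac12\Pi$.

For an orthogonal basis $\xi=(\xi_1,\ldots,\xi_k)$ of $\R^k$, a \defterm{torus
map with frequencies $\xi$} is an isometric map $\R^k\to\mathcal C$ of the form
\[
 F_j(x)=|\xi_j|^{-1}e^{i(\langle\xi_j,x\rangle+\beta_j)},\qquad
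 F_0=\Bigl(\sum_j|\xi_j|^{-2}\Bigr)^{1/2},
\]
with arbitrary phases $\beta_j\in\R$.

\begin{lemma}[Change of frequencies]\label{lem:wall}
Let $\nu$ be a unit vector, let $x^0\in\R^k$, and put
$s:=\langle\nu,x-x^0\rangle$. Let $\xi(\sigma)$ be a smooth path of orthogonal
bases, constant for $\sigma\leq0$ and for $\sigma\geq\delta$, such that every
$\xi_j'(\sigma)$ is a multiple of $\nu$. Put $r:=(|\xi_j|^{-1})_{j=1}^k$. Then
every torus map with frequencies $\xi(0)$ extends from $\{s\leq0\}$ to a smooth
isometric map $\R^k\to\mathcal C$ which is a torus map with frequencies
$\xi(\delta)$ on $\{s\geq\delta+\int|r'|\}$.
\end{lemma}
\begin{proof}
Write $\xi_j(\sigma)=\eta_j+a_j(\sigma)\nu$ with constant $\eta_j\perp\nu$. For
$y\in\nu^\perp$, define
\begin{equation}\label{eq:wall}
 F_j(y,\sigma):=r_j(\sigma)\exp i\Bigl(\beta_j+\langle\eta_j,y\rangle
 +\int_0^\sigma a_j\Bigr),\qquad F_0:=|r(\sigma)|.
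\end{equation}
The vectors $r_j\xi_j$ are orthonormal, so the induced metric is
\[
 |dy|^2+v(\sigma)^2d\sigma^2,\qquad v:=\bigl(1+|r'|^2-(|r|')^2\bigr)^{1/2}.
\]
Here $1\leq v\leq1+|r'|$. Put $s:=\int_0^\sigma v$ and $x:=x^0+y+s\nu$, and
choose the $\beta_j$ to match the given map.
\end{proof}

\begin{lemma}[Contraction]\label{lem:contraction}
There is $T=T(k)$ with the following property. For $\mu>0$ and $a\in\R$, every
torus map with frequencies $(\mu e_1,\ldots,\mu e_k)$ extends from
$\{x_1\leq a\}$ to a smooth isometric map $F:\R^k\to\mathcal C$ which, on
$\{x_1\geq a+T/\mu\}$, is $G$ composed with a torus map with the same
frequencies. Moreover, $|D^b(\Pi\circ F)|\leq C_b\mu^{b-1}$ for $b\geq0$, with
$C_b$ depending only on $b$ and $k$.
\end{lemma}
\begin{proof}
The surface $\{c_0^2-|c_1|^2=k-1,\ c_0>0\}\subset\R\times\C$ is a hyperbolic
plane on which $G$ acts isometrically. It contains the unit-speed circle
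$c_*(t):=(\sqrt k,e^{it})$. Join this circle smoothly to its image under $G$ by
an immersed arc, and parametrize by arc length. We obtain a fixed unit-speed
curve $c$ with $c(t)=c_*(t)$ for $t\leq0$ and $c(t)=Gc_*(t-T_0)$ for $t\geq T_0$.
Set $(F_0,F_1):=\mu^{-1}c(\mu(x_1-a'))$ and keep $F_2,\ldots,F_k$ unchanged,
where $a'\in(a,a+2\pi/\mu]$ is chosen to match the phase of $F_1$. Take
$T:=T_0+7$. The estimate follows by scaling, since $c$ has compact image and
bounded derivatives.
\end{proof}

\subsection{Raising all frequencies}
Lemma~\ref{lem:wall} with $\nu=e_1$ can raise the frequency in the
$x_1$-direction only. We raise the others using normals close to $e_1$.

Let $0<\delta\leq1/4$ and $\mu:=\delta^{-3}$, and start with frequencies
$\xi_l=\mu e_l$. For $j=2,\ldots,k$ in turn, put
\[
 \nu_\vartheta:=e_1\cos\vartheta+e_j\sin\vartheta,\qquad
 \zeta:=-e_1\sin\delta+e_j\cos\delta,
\]
and perform three moves which change only $\xi_1$ and $\xi_j$.
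\begin{enumerate}[label=(\alph*)]
\item With normal $\nu_\delta$, let $p$ increase from $\tan\delta$ to
$\cot\delta$ in
\[
 \xi_1=\mu\sin\delta\,(p^{-1}\nu_\delta-\zeta),\qquad
 \xi_j=\mu\cos\delta\,(p\,\nu_\delta+\zeta).
\]
These vectors are orthogonal for every $p$. They start at $\mu e_1$ and
$\mu e_j$, and at the end $\xi_j=\mu\cot\delta\;\nu_{2\delta}$.
\item With normal $\nu_{2\delta}$, multiply $\xi_j$ by a factor increasing from
$1$ to $8$.
\item With normal $\nu_\delta$, reverse move (a), keeping the factor $8$ in
$\xi_j$. This ends at $\xi_1=\mu e_1$ and $\xi_j=8\mu e_j$.
\end{enumerate}
Finally, with normal $e_1$, multiply $\xi_1$ by a factor increasing from $1$ to
$8$. After these $3k-2$ moves, the frequencies are $8\mu e_1,\ldots,8\mu e_k$.

In each move, let the varying parameter be an affine function of
$\chi(\sigma/\delta)$. Here $\chi$ is a fixed smooth nondecreasing function,
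equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Each move satisfies the
hypotheses of Lemma~\ref{lem:wall}. Put $\Omega:=\R\times(-1,1)^{k-1}$.

\begin{lemma}\label{lem:moves}
Realize one of these moves by Lemma~\ref{lem:wall} with $x^0=te_1$. On $\Omega$,
the resulting map $F$ is a torus map for $x_1\leq t-4\delta$ and for
$x_1\geq t+8\delta$. Moreover,
\[
 |D^b(\Pi\circ F)|\leq C_b\delta^{-N_b}\qquad(b\geq0),
\]
where $C_b$ and $N_b$ depend only on $b$ and $k$.
\end{lemma}
\begin{proof}
Throughout each move, $\delta^4/8\leq r_l\leq2\delta^2$ for all $l$. At most two
of the $r_l$ vary, and they are monotone. So $\int|r'|\leq4\delta^2\leq\delta$,
and the transition takes place in $\{0\leq s\leq2\delta\}$. On $\Omega$ we have
$s=(x_1-t)\cos\vartheta+x_j\sin\vartheta$ with $\cos\vartheta\geq1/2$ and
$|x_j\sin\vartheta|\leq2\delta$. This proves the first claim.

Call a function \defterm{moderate} if it and each of its derivatives are bounded
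by a constant times a power of $1/\delta$, with constant and power depending
only on $k$ and the order. Sums and products of moderate functions are moderate.
So are the reciprocal and square root of a moderate function which is bounded
below by a fixed power of $\delta$. Since $\delta\leq p\leq1/\delta$, the
functions $a_l$, $r_l$, $|r|$, and $v$ in Lemma~\ref{lem:wall} are moderate. As
$d\sigma/ds=1/v$ and $v\geq1$, they are also moderate functions of $s$. The
phases in \eqref{eq:wall} have moderate gradients, so $F$ is moderate. Finally,
$\rho\geq r_2^2/(2|r|)\geq\delta^6/(256\sqrt k)$, so $\Pi\circ F$ is moderate.
\end{proof}

\subsection{Proof of the existence theorem}
\begin{proof}[Proof of Theorem~\ref{thm:C}]
(i) Choose an integer $q_0\geq2$ with $2^{q_0}\geq T$. For $q\geq q_0$, put
$\delta_q:=2^{-q}$ and $\mu_q:=8^q$. Stage $q$ of the construction occupies
$3k-1$ consecutive intervals of the $x_1$-axis, each of length $20\delta_q$. The
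total length is finite. Place the stages in order so that they fill an interval
$[-a,0)$.

On $\Omega\cap\{x_1\leq-a\}$, let $u$ be $\Pi$ composed with a torus map with
frequencies $\mu_{q_0}e_l$. Suppose that at the start of stage $q$ we have
$u=2^{-N}\Pi\circ F$, where $F$ is a torus map with frequencies $\mu_qe_l$.
Inside the first interval, apply Lemma~\ref{lem:contraction} $2^q$ times in
succession. This needs length $2^qT/\mu_q\leq\delta_q$. Each application
increases $N$ by one, because $\Pi\circ G=\frac12\Pi$. In the remaining $3k-2$
intervals, perform the moves above, with $t$ the midpoint of the interval. By
Lemma~\ref{lem:moves}, consecutive pieces agree near their common face in
$\Omega$. The stage ends with frequencies $\mu_{q+1}e_l$, so the induction
continues.

This defines a smooth conformal immersion $u$ of $\Omega\cap\{x_1<0\}$. During
stage $q>q_0$ we have $N\geq2^{q-1}$. By Lemmas~\ref{lem:contraction}
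and~\ref{lem:moves}, after enlarging $C_b$ and $N_b$,
\[
 |D^bu|\leq C_b\,2^{qN_b-2^{q-1}}\qquad\text{during stage }q.
\]
For every $b\geq0$, the right side tends to zero as $q\to\infty$. Thus $u$ and
all its derivatives tend to zero uniformly as $x_1\uparrow0$. The extension by
zero is smooth and weakly-conformal.

(ii) Put $r:=|x|$, $a:=r^{-1/2}$, and $R:=\exp(-\sqrt{3/k}\,a)$. Then
$u_j=Re^{iw_j}$ with $w=a\,x/r$. Let $g_S$ be the round metric of $S^{k-1}$.
Since $da=-a\,dr/(2r)$, the induced metric is
\[
 k\,dR^2+R^2|dw|^2=R^2\bigl(3\,da^2+da^2+a^2g_S\bigr)
 =\frac{R^2}{r^3}\bigl(dr^2+r^2g_S\bigr).
\]
So $u$ is a conformal immersion away from $0$. Near $0$, each derivative of $u$
is bounded by $R$ times a power of $1/r$, and hence tends to zero. Thus $u$ is
smooth and $du_0=0$.

(iii) Let $Z\subset L$ be closed. A sum of bump functions with rapidly
decreasing coefficients gives a smooth $f\geq0$ with $f^{-1}(0)=Z$ and
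$|df|\leq1/2$. By Nash's theorem \cite{Nash}, the metric $g-df^2$ is induced by a
smooth map $L\to\R^N$, with $N$ depending only on $k$. Composing with the
isometric map $y\mapsto(\frac12e^{2iy_j})_{j=1}^N$ gives a map
$w:L\to(-1,1)^{2N}$ inducing the same metric. Then
$(-f,w):L\to\R\times(-1,1)^{2N}$ is isometric. Compose it with the map from (i)
in domain dimension $2N+1$. The result is a smooth weakly-conformal map into
$\R^{4N+1}$ whose critical set is $\{f=0\}=Z$.
\end{proof}

\section{Further questions}\label{sec:questions}
\begin{enumerate}
\item \emph{The dimension $n=2k-2$.} We do not know whether a nonconstant smooth
weakly-conformal map $L^k\to M^{2k-2}$ can have a critical point. The first case
is that of hypersurfaces with $k=3$. By the last statement of
Theorem~\ref{thm:B}, critical points cannot be excluded in this dimension by a
lower bound for the dilation of conformal immersions of a ball.
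\item \emph{Isolated critical points.} They occur for $n\geq2k$ and do not occur
for $n\leq2k-3$. Our example for $n=2k-1$ has a critical set with interior. It
remains to find the least $n$ which allows an isolated critical point of a
smooth map.
\item \emph{Calibrations with $n=2k$.} Theorem~\ref{thm:A} determines the
dimensions in which Liouville's theorem can fail, but not the calibrations for
which it does. The case $n=2k$ leads to flat bilinear forms with two extra
dimensions, which Theorem~\ref{thm:algebra} does not cover.
\end{enumerate}

\end{document}
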